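# A short proof of the Espinosa Baro–Farber–Mescher–Oprea bound for sectional category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espinosa Baro, Farber, Mescher and Oprea bound the sectional category of a subgroup inclusion $H\le G$ from below by $\operatorname{cd}G-\kappa$. Here $\kappa$ is the largest cohomological dimension of an intersection $H\cap xHx^{-1}$ with $x\notin H$. We give a one-page proof using covering spaces, a partition of unity and the exact sequence of a pair. The original statement omits a hypothesis and fails for $\mathbb Z^2\le\mathbb Z^2*\mathbb Z$. The correct inequality is $\operatorname{cd}G\le\max\{\operatorname{cd}H,\ \operatorname{secat}+\kappa\}$. It holds for all groups, is optimal, and gives their bounds for sequential topological complexity unchanged.

## 1. Introduction

The *sectional category* of a map is the least $n$ such that its target is covered by $n+1$ open sets, each admitting a homotopy section. For groups $H\le G$, we write $\operatorname{secat}(H\hookrightarrow G)$ for the sectional category of the covering $K(H,1)\to K(G,1)$. By homotopy lifting, the local sections of a covering may be taken to be strict. Put

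$$\kappa=\kappa_{G,H}=\sup\{\operatorname{cd}(H\cap xHx^{-1}) : x\in G\smallsetminus H\},$$

with $\kappa=0$ if $H=G$. A group $G$ is *geometrically finite* if it has a finite $K(G,1)$.

### Previous results

The main theorem of Espinosa Baro, Farber, Mescher and Oprea [EFMO, Theorem 3.10] asserts that

$$\operatorname{secat}(H\hookrightarrow G)\ \ge\ \operatorname{cd}G-\kappa \tag{1}$$

for every subgroup $H$ of a geometrically finite group $G$. It generalizes work of Farber and Mescher [FM] on the diagonal subgroup of $\pi\times\pi$. It has recently been used by Ogrinec and Pavešić [OP].

The proof in [EFMO, §§2–3] has four stages:

1. Construct an exact couple from tensor powers of the augmentation ideal of $\mathbb Z[G/H]$.
2. Identify its connecting maps with cup products by the relative Berstein–Schwarz class of [BCE].
3. Compute the initial page of its spectral sequence.
4. Apply the cup-length bound for sectional category.

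I know of no other proof of the general bound. Minowa [M] has reworked and extended the Farber–Mescher spectral sequence. For special classes of groups, notably hyperbolic groups, sharper results on topological complexity are due to Dranishnikov [D2], Li [L], and Hughes and Li [HL].

### A necessary correction

As stated, (1) is false. Take $H=\mathbb Z^2$ and $G=\mathbb Z^2*\mathbb Z$. Then $\operatorname{cd}G=2$, and $\kappa=0$ because free factors are malnormal. But $K(G,1)=T^2\vee S^1$ is the union of a small neighbourhood of $T^2$ and an open arc, and the covering has a section over each. So $\operatorname{secat}\le1$.

The gap is in [EFMO, Proposition 3.9]. For a class $u\in H^*(G;A)$, that proof shows that the obstructions $j_s(u)$ vanish for $s\ge1$ in the required range. It omits $j_0(u)$, which is the restriction of $u$ to $H$. The argument therefore establishes (1) under the following hypothesis:

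> $(*)$ For some $\mathbb ZG$-module $A$, a nonzero class in $H^{\operatorname{cd}G}(G;A)$ restricts to zero on $H$.

This is automatic if $\operatorname{cd}H<\operatorname{cd}G$, a condition that does appear in [FM].

### Results

**Theorem 1.** *Let $H\le G$ be any groups for which $n=\operatorname{secat}(H\hookrightarrow G)$ and $\kappa$ are finite. For every $\mathbb ZG$-module $A$ and every $m>n+\kappa$, the restriction $H^m(G;A)\to H^m(H;A)$ is injective.*

**Corollary 2.** *For all groups $H\le G$,*

$$\operatorname{cd}G\ \le\ \max\{\operatorname{cd}H,\ \operatorname{secat}(H\hookrightarrow G)+\kappa\}. \tag{2}$$

*If $\operatorname{cd}G<\infty$, then (1) holds under $(*)$, and in particular whenever $\operatorname{cd}H<\operatorname{cd}G$.*

*Proof.* If $m$ exceeds the right side of (2), then $H^m(G;A)$ embeds in $H^m(H;A)=0$. Under $(*)$, restriction is not injective in degree $\operatorname{cd}G$, so $\operatorname{cd}G\le n+\kappa$. ∎

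The correction loses no true case of (1). Whenever (1) holds, we have $\operatorname{cd}H\le\operatorname{cd}G\le\operatorname{secat}+\kappa$, so (2) is then the same inequality as (1).

The main new contribution is the proof in Section 2. It uses no spectral sequence, cup product, Berstein–Schwarz class or finiteness condition on $K(G,1)$, and no result of [EFMO] or [FM]. The correction and its optimality (Section 3) also appear to be new. Section 4 recovers the second theorem of the introduction of [EFMO], on sequential topological complexity, with no added hypothesis.

**Credit for the ideas.** The fibrewise join and its section are due to Schwarz [Sch], and joins of cosets are used in this setting in [FGLO, BCE]. Grant and Mescher [GM] used a Mayer–Vietoris sequence to show that classes vanish on the twofold fibrewise join. Our dimension count is the one behind the classical estimate of $\operatorname{cd}$ by cell stabilizers [Se]. The role of stabilizers of tuples of cosets comes from [FM, EFMO]. The simplification is to make the count in the join *relative to its diagonal*.

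## 2. Proof of Theorem 1

Let $X$ be a CW complex of type $K(G,1)$, and let $p\colon E\to X$ be the covering with fibre $G/H$. Choose an open cover $U_0,\dots,U_n$ of $X$ and sections $s_i\colon U_i\to E$. All cohomology has local coefficients pulled back from the system $A$ on $X$. We factor $p^*$ in degree $m$ as a composite of injections.

**Step 1: fibre powers.** Let $\sigma$ be a nonempty face of the simplex $\Delta^n$, whose vertices are $0,\dots,n$. Let $E^\sigma$ be the space of tuples $(e_i)$, indexed by the vertices of $\sigma$, whose entries lie in a single fibre of $p$. This is a covering space of $X$. The constant tuples form one component, a copy of $E$. Call the other components *off-diagonal*.

An off-diagonal component $W$ is aspherical, and its fundamental group is a subgroup of $G$ fixing two distinct points of $G/H$. So $\pi_1W$ is conjugate into some $H\cap xHx^{-1}$ with $x\notin H$. Cohomological dimension does not increase on passing to subgroups, so

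$$H^j(W)=0\qquad\text{for } j>\kappa. \tag{3}$$

**Step 2: the join.** Glue the spaces $E^\sigma\times\sigma$ together by forgetting the entry $e_i$ whenever the barycentric coordinate $t_i$ is zero. The gluing maps are cellular, so the result is a CW complex $J$, the fibrewise join. Write its points as formal sums $\sum t_ie_i$, and let $q\colon J\to X$ be the projection.

Choose a partition of unity $(\varphi_i)$ with $\operatorname{supp}\varphi_i\subset U_i$. Then

$$s(y)=\sum_i\varphi_i(y)\,s_i(y)$$

is a section of $q$. It is continuous because, near any point $y$, it is given by a continuous map to $E^\sigma\times\sigma$, where $\sigma$ is spanned by the $i$ with $y\in U_i$. Hence $q^*\colon H^m(X)\to H^m(J)$ is injective.

**Step 3: building the join from its diagonal.** The constant tuples form a subcomplex $J_0=E\times\Delta^n$ of $J$. Let $J_k$ be the union of $J_0$ and the images of all $E^\sigma\times\sigma$ with $\dim\sigma\le k$. Thus $J_n=J$.

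For $1\le k\le n$, the complex $J_k$ is obtained from $J_{k-1}$ by attaching $W\times\sigma$ along $W\times\partial\sigma$, for each $k$-face $\sigma$ and each off-diagonal component $W$ of $E^\sigma$. Since $m-k\ge m-n>\kappa$, excision, suspension and (3) give

$$H^m(J_k,J_{k-1})\ \cong\ \prod_{\sigma,W}H^m(W\times\sigma,\,W\times\partial\sigma)\ \cong\ \prod_{\sigma,W}H^{m-k}(W)\ =\ 0.$$

By the exact sequence of the pair, $H^m(J_k)\to H^m(J_{k-1})$ is injective. So every arrow in

$$H^m(X)\xrightarrow{\,q^*\,}H^m(J_n)\longrightarrow\cdots\longrightarrow H^m(J_0)\cong H^m(E)$$

is injective. The composite is $p^*$, which is the restriction $H^m(G;A)\to H^m(H;A)$. ∎

## 3. The bound is optimal

For a proper subgroup $H$, one always has $\kappa\le\operatorname{cd}H$ and $\operatorname{secat}\ge1$. The following examples realize every finite triple $(\operatorname{cd}H,\operatorname{secat},\kappa)$ satisfying these constraints, with equality in (2). So (2) is the best possible upper bound for $\operatorname{cd}G$ in terms of these three numbers.

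**Proposition 3.** *Let $a,c\ge0$ and $b\ge1$. Put $G=(\mathbb Z^a*\mathbb Z^b)\times\mathbb Z^c$ and $H=\mathbb Z^a\times\mathbb Z^c$. Then $G$ is geometrically finite, and*

$$\operatorname{cd}G=\max\{a,b\}+c,\qquad \operatorname{cd}H=a+c,\qquad \kappa=c,\qquad \operatorname{secat}(H\hookrightarrow G)=b.$$

*In particular, (1) fails by $a-b$ when $a>b$.*

*Proof.* The complex $X=(T^a\vee T^b)\times T^c$ is a finite $K(G,1)$ of dimension $\max\{a,b\}+c$, and $G$ contains a free abelian group of that rank. This gives $\operatorname{cd}G$. Free factors are malnormal, so $H\cap xHx^{-1}=\mathbb Z^c$ for $x\notin H$. This gives $\kappa$.

The torus $T^b$ has Lusternik–Schnirelmann category $b$. Cover it by open sets $V_0,\dots,V_b$ whose inclusions are null-homotopic. The preimage of $V_i$ under the retraction $X\to T^b$ is $V_i\times T^c$ or $(T^a\vee V_i)\times T^c$. The fundamental group of each component of this preimage maps into a conjugate of $H$. By the lifting criterion, the covering has a section over the preimage. Thus $\operatorname{secat}\le b$.

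Conversely, $\mathbb Z^b$ meets every conjugate of $H$ trivially. The restriction of the covering to $T^b\subset X$ is therefore a disjoint union of copies of $\mathbb R^b$. An open subset of $T^b$ admitting a section then has null-homotopic inclusion. Thus $\operatorname{secat}\ge b$. ∎

## 4. Consequences for topological complexity

### Sequential topological complexity

For $r\ge2$, the sequential topological complexity $\mathrm{TC}_r(Z)$ is the sectional category of the diagonal $Z\to Z^r$. For a nontrivial group $\pi$, let $k(\pi)$ be the supremum of the cohomological dimensions of the centralizers $C(g)$ with $g\ne1$. The next statement contains Theorem 4.2 and Corollary 6.6 of [EFMO].

**Corollary 4.** *Let $\pi\neq1$ be geometrically finite, let $d=\operatorname{cd}\pi$, and let $r\ge2$. Let $Z$ be a connected CW complex with fundamental group $\pi$ and $(d-1)$-connected universal cover, for example a $K(\pi,1)$. Then*

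$$\mathrm{TC}_r(Z)\ \ge\ rd-k(\pi).$$

*Proof.* As in [EFMO], we need Dranishnikov's formula $\operatorname{cd}\pi^r=rd$ [D1]. We include a proof for completeness. By [B, VIII.6], there is a length $d$ resolution $P$ of $\mathbb Z$ by finitely generated projective $\mathbb Z\pi$-modules, and $D=H^d(\pi;\mathbb Z\pi)$ is nonzero. The resolution $P^{\otimes r}$ gives $\operatorname{cd}\pi^r\le rd$. By right exactness of $\otimes$, it also gives $H^{rd}(\pi^r;\mathbb Z[\pi^r])\cong D^{\otimes r}$.

The $\mathbb Z\pi$-module $D$ is finitely generated, so it has a simple quotient $S$. By Schur's lemma, $S$ is a vector space over a prime field $F$. Then $D^{\otimes r}$ maps onto $S\otimes_F\cdots\otimes_FS\ne0$, which proves the formula.

Now let $K$ be a finite $K(\pi,1)$, and let $\Delta\le\pi^r$ be the diagonal subgroup. Then $\mathrm{TC}_r(K)=\operatorname{secat}(\Delta\hookrightarrow\pi^r)$. Given $x=(x_1,\dots,x_r)\notin\Delta$, choose $i,j$ with $x_i\ne x_j$. We have

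$$x(h,\dots,h)x^{-1}\in\Delta\ \Longrightarrow\ h\in C(x_j^{-1}x_i). \tag{4}$$

Hence $\kappa\le k(\pi)$. Since $\operatorname{cd}\Delta=d<rd$, Corollary 2 gives $\mathrm{TC}_r(K)\ge rd-k(\pi)$.

Finally, the classifying map $f\colon Z\to K$ has homotopy fibre $\widetilde Z$. The obstructions to a homotopy section lie in $H^{i+1}(K;\pi_i\widetilde Z)$. These groups vanish for $i<d$ by connectivity, and for $i\ge d$ because $\operatorname{cd}\pi=d$. So there is a map $g\colon K\to Z$ with $fg\simeq\mathrm{id}$.

If $s$ is a homotopy section of the diagonal over $U\subset Z^r$, then $f\circ s\circ g^{\times r}$ is one over $(g^{\times r})^{-1}U\subset K^r$. Thus $\mathrm{TC}_r(Z)\ge\mathrm{TC}_r(K)$. ∎

### Parametrized topological complexity

Let $\rho\colon G\to Q$ be an epimorphism with kernel $N\ne1$, and put $\Gamma=G\times_QG$. Following Grant [G], set $\mathrm{TC}[\rho]=\operatorname{secat}(\Delta_G\hookrightarrow\Gamma)$. Let $k(\rho)=\sup\{\operatorname{cd}C_G(g):1\ne g\in N\}$.

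For $(x_1,x_2)\in\Gamma$ we have $x_2^{-1}x_1\in N$. So (2) and (4) give

$$\operatorname{cd}\Gamma\ \le\ \max\{\operatorname{cd}G,\ \mathrm{TC}[\rho]+k(\rho)\}.$$

When $\operatorname{cd}\Gamma>\operatorname{cd}G$, this is the bound $\mathrm{TC}[\rho]\ge\operatorname{cd}\Gamma-k(\rho)$ of [EFMO, Theorem 4.8]. Here too the term $\operatorname{cd}G$ cannot be dropped.

**Example 5.** Let $\rho$ be the retraction of $G=\mathbb Z^4*\mathbb Z$ onto $Q=\mathbb Z^4$ that kills the second factor. In a free product, the centralizer of a nontrivial element is infinite cyclic or conjugate into a factor. No nontrivial element of $N$ is conjugate into $Q$, so $k(\rho)=1$. Since $\operatorname{cd}\Gamma\ge4$, the uncorrected bound would give $\mathrm{TC}[\rho]\ge3$. We show that $\mathrm{TC}[\rho]\le2$.

View $G$ as the HNN extension of $Q$ over the trivial group. Its Bass–Serre tree $T$ has vertex set $G/Q$ and an invariant orientation. The group $\Gamma$ acts on the square complex $T\times T$. Its subgroup $N\times N$ is transitive on vertices, so the vertex set is $\Gamma/\Delta_Q$.

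For $j=0,1,2$, let $V_j$ be the disjoint union of the open stars of the barycentres of the $j$-cells, taken in the barycentric subdivision. These three sets cover $T\times T$. Sending each star to the initial vertex of its cell gives locally constant equivariant maps $V_j\to\Gamma/\Delta_Q\to\Gamma/\Delta_G$.

Since $T\times T$ is contractible, it receives a $\Gamma$-map $f$ from the universal cover of $K(\Gamma,1)$. Composing with $f$ gives sections of the covering associated with $\Delta_G$ over the three open sets $f^{-1}(V_j)/\Gamma$. Hence $\mathrm{TC}[\rho]\le2$.
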